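\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\bf E}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\Var}{\mathrm{Var}}

\title{\bf Two-Sided Subadditivity \\ \bf of Expected Shortfall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf \large Abstract}

\begin{quotation}
\em \small \noindent Subadditivity bounds the Expected Shortfall of a portfolio from above by the sum of the stand-alone figures. We turn it into a two-sided inequality with both constants optimal. For independent or positively associated losses with finite means, and for every tail probability $q\le 5\%$, the centred Expected Shortfall of the total is at least $\varphi(z)/\sqrt{q(1-q)}$ times the root sum of squares of the stand-alone figures, where $z$ is the upper $q$-quantile of the standard normal law. The constant is $0.473$ at $5\%$ and $0.374$ at $2.5\%$. The proof rests on a sharp Khintchine-type inequality for rare events.
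\end{quotation}

\vspace{10mm}

Acerbi, Nordio and Sirtori \cite{ANS} proved that Expected Shortfall (ES) is subadditive whatever the distribution of the risks. The benefit of diversification is therefore never negative. Here we determine how large it can be when the positions do not hedge one another. The main text explains the result, and Appendix A contains the definitions and the full proof.

We work with losses and measure ES from the expected loss. This is the ES of \cite{ANS} when the forward price equals the expected value, as in the bond example given there.

\section{A puzzle}\label{puzzle}

A firm has 100 desks with independent results. Each reports a 5\% ES of one million Euro, and nothing else is known about the distributions.
\begin{itemize}
\item Subadditivity puts the firmwide ES at no more than 100 million. Independent desks can reach this figure if their losses are rare enough.
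\item If all the results are Gaussian, the firmwide ES is 10 million.
\item The internal model of the firm returns 4 million.
\end{itemize}
{\bf Can the internal model be right?}

Subadditivity raises no objection. We shall see that the figure is nevertheless impossible, since the true one must exceed 4.73 million.

\section{What subadditivity does and does not say}

The theorem of \cite{ANS} has been developed in several directions. Coherence for general distributions and a minimization formula for ES are treated in \cite{AT,RU}. The cases of equality are characterized in \cite{WZ}. Inequalities between averages of quantiles at different levels are proved in \cite{ELW,BLLW}. These results allow arbitrary dependence. In that generality the parts of a portfolio may cancel exactly, so an assumption that excludes hedging is needed before the figure of Section \ref{puzzle} can be rejected.

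For independent risks the usual benchmark is the square-root formula. It is exact for Gaussian variables, which gives Eppen's law of risk pooling \cite{Eppen}, and it fails for heavy tails \cite{BM}. The closest results that we know of are the following.
\begin{enumerate}
\item Mattner \cite{Mattner} found the optimal lower bound for the mean absolute deviation of a sum of {\em identically distributed} independent variables. He points out in \cite{Mattner2} that such problems should be hardest for independent summands with different laws.
\item Szarek's optimal Khintchine inequality \cite{Szarek} allows unequal weights. Combined with the reduction of the next section, it solves our problem at $q=1/2$, with constant $1/\sqrt2$. It concerns fair signs, as do its recent refinements \cite{FW,Yu}.
\item Slud \cite{Slud} showed that binomial upper tails dominate Gaussian ones when the success probability is small. His inequality has equal weights. For arbitrary weights, Liu \cite{Liu} recently proved a sharp bound for the probability of reaching the mean.
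\end{enumerate}
None of these gives the optimal bound at the tail probabilities used in risk management, and we have not found that bound in the literature.

\section{Why defaultable bonds?}\label{bonds}

Among all losses with a given mean and a given ES at level $q$, the least dispersed takes only two values, the larger with probability $q$. It is the loss on a bond with default probability $q$. Replacing every position by such a bond keeps the stand-alone figures and can only lower the ES of the total. Reductions of this kind are classical (see \cite{Mattner}). The difficulty is to find the worst portfolio of bonds.

For $n$ independent bonds of equal size and $q=5\%$, the binomial law gives the following ratios of the true ES to the square-root formula.
\begin{center}
\begin{tabular}{|c|cccccc|c|}\hline
$n$ & 1 & 2 & 3 & 4 & 5 & 7 & $\to\infty$\\ \hline
ratio & 1 & 0.707 & 0.606 & 0.574 & 0.577 & 0.643 & 0.473\\ \hline
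\end{tabular}
\end{center}
The ratio is not monotone in $n$, and unequal sizes must be considered as well. Nor need the limit be the smallest value. At $q=20\%$ three bonds give $(1+q)/\sqrt3=0.6928\ldots$, while the limit is $0.6999\ldots$

The central limit theorem with an error bound cannot settle the matter, because the inequality to be proved becomes an equality in the limit. We have to find the {\em sign} of the error for every finite portfolio. We do so with Stein's method \cite{Stein} and the zero-bias identity \cite{GR}. Combining Stein's method with induction on the number of summands is an idea of Bolthausen \cite{Bolt}. Here the induction hypothesis limits the probability mass that can accumulate near the Value at Risk.

\section{Two-sided subadditivity}

Let $\varphi$ be the standard normal density, let $z$ be its upper $q$-quantile, and put
\[
C_q=\frac{\varphi(z)}{\sqrt{q(1-q)}} .
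\]
Our result is that, {\bf for $q\le5\%$ and independent losses with finite means,}
\begin{equation}\label{main}
C_q\,\Big(\sum_{i=1}^n \ES_q(X_i)^2\Big)^{1/2}\;\le\;\ES_q\Big(\sum_{i=1}^n X_i\Big)\;\le\;\sum_{i=1}^n\ES_q(X_i),
\end{equation}
{\bf and neither constant can be improved.} The right-hand inequality is that of \cite{ANS}. The left-hand one is new.
\begin{center}
\begin{tabular}{|c|ccc|}\hline
$q$ & 5\% & 2.5\% & 1\% \\ \hline
$C_q$ & $0.4732\ldots$ & $0.3743\ldots$ & $0.2678\ldots$\\ \hline
\end{tabular}
\end{center}

The losses may be skewed, discrete, of different sizes and of infinite variance. The inequality also holds for positively associated losses, for example those driven in the same direction by a common factor and conditionally independent given that factor.

With 100 equal figures, (\ref{main}) answers the puzzle. Applied to successive periods with independent results and equal ES, it shows that the square-root-of-time rule can overstate the 5\% ES by at most the factor $1/C_{5\%}=2.11\ldots$, and the 2.5\% ES by at most $2.67\ldots$

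\section{Conclusions}

Stand-alone figures confine the ES of an unhedged portfolio from below as well as from above. The optimal lower bound is a fixed multiple of the square-root formula, approached by large portfolios of independent bonds whose default probability equals the tail probability.

The result covers all $q\le5\%$. The three bonds of Section \ref{bonds} show that some restriction on $q$ is necessary. We have not determined the largest $q$ at which $C_q$ is the right constant, nor the optimal constant for $5\%<q<50\%$.

\newpage
\appendix

\section{Appendix: proof of the two-sided inequality}

{\bf Definition:} {\em For an integrable loss $X$ with quantile function $F^{-1}$, and $p=1-q$, put}
\[
\ES_q(X)=\frac1q\int_p^1F^{-1}(u)\,du-\E X,\qquad L(X)=q\,\ES_q(X).
\]
We use the minimization formula of \cite{RU}, in which the minimum is attained:
\begin{equation}\label{RU}
L(X)=\min_t\,\{\E(X-t)_++q(t-\E X)\}.
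\end{equation}
By Jensen's inequality, replacing $X$ by a conditional expectation of $X$ does not increase $L$. Throughout the appendix $0<q\le0.05$.

\subsection{Gaussian preliminaries}

Let $\Phi$ be the standard normal distribution function, so that $\Phi(-z)=q$, and put
\[
\ell=\varphi(z),\qquad \zeta=\ell/q,\qquad \psi(t)=\varphi(t)-t\Phi(-t).
\]
Then $\psi(-t)=\psi(t)+t$ and $\psi''=\varphi$. The function $\psi(t)+qt$ has its minimum $\ell$ at $t=z$, so $L=\ell$ for a standard normal variable. Define
\[
M_n(x)=\int_0^\infty y^ne^{xy-y^2/2}dy,\qquad \gamma_n(t)=\frac{M_{n+1}(-t)}{M_n(-t)} .
\]
The functions $M_n$ are positive, increasing and log-convex, with $M_n'=M_{n+1}$ and
\[
M_0=\Phi/\varphi,\quad M_1(x)=1+xM_0(x)=\frac{\psi(-x)}{\varphi(x)},\quad M_{n+1}=xM_n+nM_{n-1}\quad(n\ge1).
\]
Hence $\gamma_n(t)$ decreases in $t$, increases in $n$ by the Cauchy--Schwarz inequality, and satisfies $\gamma_{n-1}=n/(t+\gamma_n)$. In particular
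\begin{equation}\label{gam}
\gamma_1\le2\gamma_0,\qquad \gamma_2\le\tfrac32\gamma_1,\qquad \gamma_2=\frac{3}{t+\gamma_3}\le\gamma_0+\gamma_1 .
\end{equation}
Note that $\zeta=1/M_0(-z)=z+\gamma_0(z)$ and $\psi(z)=q\gamma_0(z)$. Put
\[
\alpha=\gamma_1(z),\qquad \eta=\zeta\gamma_0(z),\qquad \rho=qM_1(z)=1-pM_1(-z)<1 .
\]
We need their values at two levels only.
\begin{center}\small
\begin{tabular}{|c|ccccccc|}\hline
$q$&$z$&$\ell$&$\zeta$&$\alpha$&$\alpha\zeta$&$\eta$&$M_1(-z)$\\ \hline
0.05&1.64485&0.103136&2.06271&0.74830&1.5435&0.8619&0.20258\\
0.025&1.95996&0.058445&2.33780&0.68667&1.6053&0.8833&0.16162\\ \hline
\end{tabular}
\end{center}

\medskip\noindent{\bf Lemma 1:} {\em
(a) As $q$ decreases, $\zeta$, $\eta$ and $\alpha\zeta$ increase, while $\alpha$, $M_1(-z)$, $\ell$, $\ell\zeta$ and $\ell\zeta^2$ decrease. Moreover $\eta\le1$ and $\alpha\zeta\le2$.

(b) $M_1(t)\gamma_1(t)$ increases for $t\ge0$, and $\psi(-t)M_1(-t)$ decreases for $t\ge z$.}

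\medskip\noindent{\bf Proof:} (a) The logarithmic derivatives in $z$ of $\zeta$, $\eta$, $\alpha\zeta$ and $\ell\zeta^m$ are $\gamma_0$, $2\gamma_0-\gamma_1$, $\gamma_0+\gamma_1-\gamma_2$ and $m\gamma_0-z$. Their signs follow from (\ref{gam}) and $\gamma_0(z)<0.42$. The monotonicity of $\alpha$ and $M_1(-z)$ was noted above. Also $\eta\le\gamma_0(z+\gamma_1)=1$ and $\alpha\zeta\le\gamma_1(z+\gamma_2)=2$.

(b) The first logarithmic derivative is $\gamma_1(-t)+\gamma_1(t)-\gamma_2(t)\ge\gamma_1(t)/2$. The second is $\Phi(t)/\psi(-t)-\gamma_1(t)\le1/t-2/(t+\gamma_2(t))$, which is negative because $\gamma_2(t)\le3\alpha/2<t$. \hfill$\square$

\subsection{A numerical inequality}

For $0<h\le\zeta/p$ we have $pqh^2\le\ell\zeta/p<1$. Define
\begin{gather*}
\vartheta=\frac1{1+\sqrt{1-pqh^2}},\qquad \xi=p\vartheta\zeta h,\qquad \bar a(s)=\frac{ps/2}{1+s/3},\qquad A=\bar a(\alpha h),\\
J(x)=h\int_0^{1-3q}(p-u)M_2(x+hu)\,du,\\
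x_*=-qh-\ell\,\frac{1/p+\vartheta\zeta h}{1-\vartheta\ell h},\qquad j=p(1-\vartheta\ell h)J(x_*).
\end{gather*}
The function $J$ is positive, increasing and convex, and $\bar a$ is increasing and concave on $[0,\infty)$.

\medskip\noindent{\bf Lemma 2:} {\em For $0<h\le\zeta/p$,}
\begin{gather}
j>\rho A(1+\xi),\label{key}\\
A\le0.6,\quad \xi(1-\tfrac23A)\ge2.75A,\quad A(1+\xi)\le0.8\,\xi,\quad \vartheta\ell h(1-A)\le0.155A.\label{aux}
\end{gather}

\noindent{\bf Proof:} Call $q\le0.025$ range I and $0.025<q\le0.05$ range II. Let $q_0$ be the upper end of the range, mark the constants at $q_0$ with the subscript 0, and put $h_0=\zeta_0/p_0$. By Lemma 1, $\vartheta\le\vartheta_0:=1/(1+\sqrt{1-\ell_0\zeta_0/p_0})$. With $h'=\min(h,h_0)$, the same lemma and $h\le\zeta/p$ give
\[
qh\le q_0h',\qquad \ell h\le\ell_0h',\qquad \ell\zeta h\le\ell_0\zeta_0h' .
\]
Therefore
\[
-x_*\le q_0h'+\frac{\ell_0/p_0+\vartheta_0\ell_0\zeta_0h'}{1-\vartheta_0\ell_0h'} .
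\]
The right side is convex in $h'\in[0,h_0]$. Its values at the endpoints are at most $0.05995$ and $0.3080$ in range I, and $0.10857$ and $0.5106$ in range II. So $x_*\ge-x_0-x_1h$, with $x_0,x_1$ as follows.
\begin{center}
\begin{tabular}{|c|cccc|}\hline
range&$\vartheta_0$&$h_0$&$x_0$&$x_1$\\ \hline
I&0.51886&2.3977&0.06&0.104\\
II&0.53165&2.1713&0.11&0.185\\ \hline
\end{tabular}
\end{center}
The weight $(p-u){\bf 1}_{u\le1-3q}$ decreases with $q$, and $M_2$ lies above each of its cubic Taylor polynomials. Hence
\[
\frac{J(x_*)}h\ge\sum_{n=0}^3M_{n+2}(-x_0)\,W_n\frac{h^n}{n!},\qquad
W_n=\int_0^{1-3q_0}(p_0-u)(u-x_1)^n\,du .
\]
The recursion for $M_n$ starts from $M_0(-0.06)=1.195500$ and $M_0(-0.11)=1.150475$. Rounded down, the coefficients are
\begin{center}\small
\begin{tabular}{|c|cccc|cccc|}\hline
&$M_2$&$M_3$&$M_4$&$M_5$&$W_0$&$W_1$&$W_2$&$W_3$\\ \hline
I&1.1398&1.7881&3.3121&6.9538&0.4740&0.1039&0.0474&0.0243\\
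II&1.0543&1.6309&2.9837&6.1954&0.4462&0.0559&0.0280&0.0111\\ \hline
\end{tabular}
\end{center}
We must show that $j/h$ exceeds
\[
R=\frac{\rho A(1+\xi)}h=\frac{p\rho\,(\alpha+p\vartheta\alpha\zeta h)}{2(1+\alpha h/3)} .
\]

{\em Range I.} Here $p(1-\vartheta\ell h)\ge0.904$, so $j/h\ge0.488+0.167h+0.070h^2$. Also $R\le(\alpha/2+0.519h)/(1+\alpha h/3)$. This expression is monotone in $\alpha\in[0,0.687]$, so
\[
R\le\max\Big\{0.519h,\ \frac{0.344+0.519h}{1+0.229h}\Big\}.
\]
After clearing the denominator and dropping a positive cubic term, it is enough that
\[
0.488-0.352h+0.070h^2>0,\qquad 0.144-0.241h+0.108h^2>0 .
\]
Both discriminants are negative.

{\em Range II.} Here $h<2.47$ and $p(1-\vartheta\ell h)\ge0.95-0.0521h$, so
\begin{align*}
j/h&\ge(0.95-0.0521h)(0.470+0.091h+0.0417h^2+0.0114h^3)\\
&\ge0.446+0.061h+0.034h^2+0.007h^3 .
\end{align*}
We also have $p\rho\le p(1-0.1616p)\le0.822$, $\ 0.686\le\alpha\le0.749$, $\ \alpha\zeta\le1.606$ and $p\vartheta\le0.975\cdot0.532$. Thus $R\le(0.308+0.343h)/(1+0.228h)$. Since $h^3\ge2h^2-h$,
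\begin{align*}
(1+0.228h)(j/h-R)&\ge0.138-0.181h+0.047h^2+0.014h^3\\
&\ge0.138-0.195h+0.075h^2 .
\end{align*}
The last discriminant is negative, and (\ref{key}) follows.

For (\ref{aux}) put $y=\alpha h$, so that $py\le\alpha\zeta\le2$. Then
\[
A\le\frac{py/2}{1+py/3}\le0.6,\qquad \xi\ge\frac\zeta\alpha\cdot\frac{py}2\ge2.75\,\frac{py}2 .
\]
These give the first two claims, and also $A(1+\xi)/\xi\le(\alpha/\zeta+py/2)/(1+py/3)$. This ratio is at most $0.8$ when $\alpha/\zeta+7py/30\le0.8$. The latter sum is at most $0.294+0.467$ in range I and $0.364+0.375$ in range II. Finally $\ell/\alpha=\ell\zeta/(\alpha\zeta)\le0.138$, so
\[
\frac{\vartheta\ell h(1-A)}A=\frac{\vartheta\ell}{\alpha}\cdot\frac{2+2y/3-py}{p}\le0.532\cdot0.138\cdot\frac2{0.95}<0.155 .
\]
\hfill$\square$

\subsection{The Stein kernel}

Fix $t\le\zeta$ and $0<h\le\zeta/p$. Define the continuous functions
\[
k(x)=\begin{cases}\psi(t)M_1(x),&x\le t,\\ \psi(-t)M_1(-x),&x\ge t,\end{cases}
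\qquad \tilde k(x)=k(x\vee t)-k(t),
\]
and the operator
\[
Kg(x)=\int_0^1g(x+hu)\,du-p\,g(x)-q\,g(x+h).
\]
Put $\kappa=-Kk(t)$. Let $\theta(x)$ equal 0 for $x\le t-h$, equal 1 for $x\ge t$, and be linear in between.

\medskip\noindent{\bf Lemma 3:} {\em We have $0\le\kappa\le k(t)\min\{1,\bar a(\gamma_1(t)h)\}$, and for all $x$}
\[
Kk(x)\ge(1-\theta(x))\,\psi(t)\,J\big(x\wedge(t-h)\big)-\kappa\,\theta(x),\qquad K\tilde k(x)\ge-\kappa\,\theta(x).
\]

\noindent{\bf Proof:} {\em The region $x\ge t$.} Here
\[
Kk(x)=K\tilde k(x)=-\psi(-t)\int_0^\infty ye^{-xy-y^2/2}a(hy)\,dy,
\]
where $a(s)=p+qe^{-s}-(1-e^{-s})/s$. From $e^{-s}\le(1-e^{-s})/s\le(1+e^{-s})/2$ we get
\[
0\le a(s)\le p\Big(1-\frac{1-e^{-s}}s\Big)\le\min\{1,\bar a(s)\}.
\]
The comparison with $\bar a$ amounts to $s^2-4s+6-(6+2s)e^{-s}\ge0$. This function vanishes at 0 together with its derivative, and its second derivative is $2-(2+2s)e^{-s}\ge0$. Hence $Kk$ increases on $[t,\infty)$, so $Kk\ge-\kappa$ there. Jensen's inequality for $\bar a$ gives the bound on $\kappa$.

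{\em The region $x\le t-h$.} Here $K\tilde k(x)=0$, and integration by parts gives
\[
Kk(x)=\psi(t)\,h\int_0^1(p-u)M_2(x+hu)\,du .
\]
On $(-\infty,\zeta]$ we have $(\log M_2)'\le M_3(\zeta)/M_2(\zeta)\le\zeta+2/\zeta$. Moreover $qh(\zeta+2/\zeta)\le(\ell\zeta+2q)/p<1/3$. Write $m=M_2(x+hp)$. The part of the integral over $[p,1]$ is at least $-\frac12q^2e^{1/3}m$, and the part over $[1-3q,p]$ is at least $2q^2e^{-2/3}m$. Their sum is positive, so $Kk(x)\ge\psi(t)J(x)$.

{\em The region $t-h<x<t$.} For $g=k$ and $g=\tilde k$,
\[
(Kg)''(x)=\frac{g'(x+h)-g'(x)}h-p\,g''(x)-q\,g''(x+h)\le0,
\]
because $g$ is nondecreasing to the left of $t$, decreasing to the right, and convex on each side. So $Kg$ lies above its chord on $[t-h,t]$, which is the assertion. \hfill$\square$

\subsection{Portfolios of bonds}

{\bf Proposition:} {\em Let $B_1,\dots,B_n$ be independent Bernoulli($q$) variables, with $n\ge1$, and let $h_i>0$. Then $S=\sum_ih_i(B_i-q)$ satisfies}
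\[
L(S)>\ell\,\sqrt{\Var\,S}.
\]

\noindent{\bf Proof:} We use induction on $n$. The empty sum satisfies the weak inequality, which is all that the induction needs. Normalize $\Var\,S=1$, so that the numbers $w_i=pqh_i^2$ add up to 1, and suppose that $L(S)\le\ell$.

Conditioning on $B_i$ gives $pqh_i\le L(S)$, that is, $h_i\le\zeta/p$. Let $t$ attain the minimum in (\ref{RU}) for $S$. Then
\begin{equation}\label{stop}
0\le\E(S-t)_+=L(S)-qt\le\ell-qt,
\end{equation}
so $t\le\zeta$. Lemmas 2 and 3 thus apply with $h=h_i$. The corresponding quantities carry the index $i$, which we omit when it is fixed.

\medskip{\em Step 1: removing one bond.} Let $T=S-hB_i$. It is independent of $B_i$, with mean $-qh$ and variance $1-w$. Put $\Pi(s)=\E(T-s)_+$ and
\[
\delta=\E\,\theta(T)=\frac{\Pi(t-h)-\Pi(t)}h .
\]
Since $L(S)=p\Pi(t)+q\Pi(t-h)+qt$,
\begin{equation}\label{Pi}
\Pi(t)=L(S)-qt-qh\delta,\qquad \Pi(t-h)=L(S)-qt+ph\delta .
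\end{equation}
The induction hypothesis and (\ref{RU}) give $\ell\sqrt{1-w}\le\Pi(s)+qs+q^2h$ for every $s$. Take $s=t$ and $s=t-h$, and use $1-\sqrt{1-w}=\vartheta pqh^2$. We obtain $-q\vartheta\ell h\le\delta-q\le p\vartheta\ell h$, or
\begin{equation}\label{eps}
\delta=q(1+\varepsilon),\qquad -\vartheta\ell h\le\varepsilon\le\xi .
\end{equation}

Lemma 3 and Jensen's inequality for $J$ give $\E Kk(T)\ge(1-\delta)\psi(t)J(\bar x)-\kappa\delta$, where
\begin{align*}
(1-\delta)\bar x&=\E\big[(1-\theta(T))\,(T\wedge(t-h))\big]=\E(T\wedge t)-\delta t\\
&=-qh(1-\delta)-L(S)-t(\delta-q).
\end{align*}
The last equality uses $\E(T\wedge t)=-qh-\Pi(t)$ and (\ref{Pi}). By (\ref{eps}) we have $1-\delta\ge p(1-\vartheta\ell h)$, and $\bar x\ge x_*$ when $0\le t\le\zeta$. Therefore
\begin{equation}\label{EK}
\E Kk(T)\ge\psi(t)\,j-\kappa\delta\qquad\mbox{if }t\ge0 .
\end{equation}

\medskip{\em Step 2: two identities.} For a Lipschitz function $f$, conditioning on each $B_i$ gives the zero-bias identity
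\[
\E[Sf(S)]=\sum_ipq\,h_i\,\E[f(T_i+h_i)-f(T_i)]=\sum_iw_i\,\E\int_0^1f'(T_i+h_iu)\,du .
\]
Also $\E g(S)=p\,\E g(T_i)+q\,\E g(T_i+h_i)$ for every $g$ and every $i$.

First take $f(x)=\psi(t)M_0(x)$ for $x\le t$ and $f(x)=1-\psi(-t)M_0(-x)$ for $x\ge t$. The two expressions agree at $t$. We have $f'=k$ and $xf(x)-k(x)=(x-t)_+-\psi(t)$. Hence
\begin{equation}\label{id1}
\E(S-t)_+-\psi(t)=\sum_iw_i\,\E K_ik(T_i).
\end{equation}

Next take $f(x)=\psi(-t)[M_0(-t)-M_0(-x)]{\bf 1}_{x>t}$. Now $f'=\tilde k+k(t){\bf 1}_{x>t}$ and $xf(x)-\tilde k(x)=\psi(-t)M_0(-t)(x-t)_+$. With Lemma 3,
\begin{align}
\psi(-t)M_0(-t)\,\E(S-t)_+&=\sum_iw_i\big[k(t)\delta_i+\E K_i\tilde k(T_i)\big]\nonumber\\
&\ge\sum_iw_i\,(k(t)-\kappa_i)\,\delta_i .\label{id2}
\end{align}

It remains to exclude every position of $t$.

\medskip{\em Step 3: the case $t\le0$.} Here $\kappa_i\le k(t)\le\psi(t)$, because $M_1(0)=1$, and $\delta_i\le q+\vartheta_i\ell\zeta\le0.164$. Lemma 3 gives $\E K_ik(T_i)\ge-\kappa_i\delta_i$, so (\ref{stop}) and (\ref{id1}) imply $\ell-qt\ge0.836\,\psi(t)$. Since $\psi(t)\ge-t$ and $\psi(t)\ge\psi(0)$, it follows that $\ell\ge0.786\,\psi(0)>0.3$. This is false.

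For $t>0$, formulas (\ref{stop}), (\ref{EK}) and (\ref{id1}) give
\begin{equation}\label{N1}
\psi(t)+qt-\ell+\sum_iw_i\big[\psi(t)j_i-\kappa_i\delta_i\big]\le0,
\end{equation}
and we recall that $\psi(t)+qt-\ell\ge0$.

\medskip{\em Step 4: the case $0<t\le z$.} We have $\gamma_1(t)\ge\alpha$, and $\bar a(s)/s$ is decreasing. By Lemmas 3 and 1(b),
\[
\frac{\kappa}{\psi(t)}\le M_1(t)\,\frac{\gamma_1(t)}\alpha\,A\le M_1(z)A .
\]
So $\kappa\delta/\psi(t)\le\rho A(1+\xi)<j$, by (\ref{eps}) and (\ref{key}). This contradicts (\ref{N1}).

\medskip{\em Step 5: the case $z<t\le\zeta$.} Write $t=z+\gamma_0(z)d$ with $0<d\le1$, and put
\[
b=\frac{\psi(t)+qt-\ell}{\psi(z)},\qquad v=\frac{\psi(t)}{\psi(z)}=1-d+b>0 .
\]
For $0\le s\le1$ we have $\varphi(z+\gamma_0(z)s)\ge\ell e^{-\eta s}\ge\ell(1-s)$. Taylor's formula and $\eta\ge0.86$ then give
\[
b\ge\eta\int_0^d(d-s)(1-s)\,ds\ge\frac{\eta d^2}3\ge\frac{d^2}4 .
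\]
Now $\gamma_1(t)\le\alpha$, so $\kappa_i\le k(t)A_i$. By Lemma 1(b), $k(t)\le\psi(z)M_1(z)$. Dividing (\ref{N1}) by $qk(t)$ we obtain
\begin{equation}\label{N1b}
\sum_iw_i\Big[\frac{b+vj_i}\rho-A_i(1+\varepsilon_i)\Big]\le0 .
\end{equation}
By (\ref{stop}) and $q=\ell M_0(-z)$, the left side of (\ref{id2}) is at most
\begin{align*}
\psi(-t)M_0(-t)(\ell-qt)&=qk(t)-\ell\,\psi(-t)\,[M_0(-z)-M_0(-t)]\\
&\le qk(t)-\ell\,k(t)(t-z)=qk(t)(1-\eta d).
\end{align*}
Thus
\begin{equation}\label{N2}
\sum_iw_i\big[\eta d+\varepsilon_i-A_i(1+\varepsilon_i)\big]\le0 .
\end{equation}
Add $4d$ times (\ref{N2}) to (\ref{N1b}), and use (\ref{key}) and $\rho<1$. For some index we must have $G(\varepsilon)<0$, where
\[
G(\varepsilon)=b+vA(1+\xi)-(1+4d)A(1+\varepsilon)+4d(\eta d+\varepsilon).
\]
The function $G$ is affine. We reach a contradiction by showing that it is positive at both ends of the interval in (\ref{eps}). At the upper end, by (\ref{aux}),
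\[
G(\xi)=b\big(1+A(1+\xi)\big)+4\eta d^2+d\big(4\xi-5A(1+\xi)\big)>0 .
\]
At the lower end, again by (\ref{aux}),
\begin{align*}
G(-\vartheta\ell h)&=b(1+A)+vA\xi-5Ad+A\vartheta\ell h-4d\,\vartheta\ell h(1-A)+4\eta d^2\\
&\ge A\xi\,(1-d+d^2/4)-5.62\,Ad+3.69\,d^2 .
\end{align*}
This quadratic in $d$ has discriminant $A\,[5.62^2A-(14.76-11.24A)\xi]$. Since $A\le0.6$,
\[
(14.76-11.24A)\,\xi\ge13\,(1-\tfrac23A)\,\xi\ge35.75A>5.62^2A .
\]
The discriminant is negative, so $G(-\vartheta\ell h)>0$. The induction is complete. \hfill$\square$

\subsection{Arbitrary losses}

{\bf Theorem:} {\em Let $0<q\le0.05$, and let $X_1,\dots,X_n$ be independent and integrable. Then (\ref{main}) holds, and its left-hand inequality is strict unless every $X_i$ is constant. The constant $C_q$ is the largest one valid for all $n$. The right-hand bound is attained for any prescribed stand-alone values.}

\medskip\noindent{\bf Proof:} The right-hand inequality is the theorem of \cite{ANS}. For the left-hand one, represent $X_i=F_i^{-1}(U_i)$ with independent uniform variables $U_i$, and put $B_i={\bf 1}_{U_i>p}$. Then
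\[
\E[X_i-\E X_i\mid B_i]=h_i(B_i-q),\qquad h_i=\ES_q(X_i)/p\ge0,
\]
and $h_i=0$ only if $X_i$ is constant. Condition on $(B_1,\dots,B_n)$, discard the zero terms and apply the Proposition. If some $h_i>0$,
\[
\ES_q\Big(\sum_iX_i\Big)\ge\frac1q\,L\Big(\sum_ih_i(B_i-q)\Big)>\frac\ell q\sqrt{pq\sum_ih_i^2}=C_q\Big(\sum_i\ES_q(X_i)^2\Big)^{1/2}.
\]

For optimality take $X_i=B_i$, so that $\ES_q(X_i)=p$. The standardized sums converge to the normal law and have bounded second moments, so their quantile functions converge in $L^1$. Hence $\ES_q(\sum_iB_i)/(p\sqrt n)\to\zeta\sqrt{pq}/p=C_q$.

Finally let the $X_i$ be arbitrary nonnegative multiples of independent Bernoulli($q/n$) variables. Each of them, and their sum, is nonzero with probability at most $q$. For all these variables $\ES_q$ equals $p/q$ times the mean, so it is additive. \hfill$\square$

\medskip
The last step is the known comparison between positively dependent and independent sums \cite{DDR}, whose short proof we include.

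\medskip\noindent{\bf Corollary:} {\em Inequality (\ref{main}) remains true for integrable losses such that, for every $m\ge2$ and all $r,s$,}
\[
Prob\{X_1+\dots+X_{m-1}>r,\ X_m>s\}\ge Prob\{X_1+\dots+X_{m-1}>r\}\,Prob\{X_m>s\}.
\]
{\em In particular it holds for associated losses.}

\medskip\noindent{\bf Proof:} For any integrable $X$ and $Y$,
\[
\E(X+Y-t)_+=\int_{-\infty}^{\infty}Prob\{X>t-s,\ Y>s\}\,ds .
\]
So replacing $X_m$ by an independent copy does not increase $\E(X_1+\dots+X_m-t)_+$, for any $t$. By induction on $m$, the same is true when all the variables are made independent. By (\ref{RU}) this does not increase the ES of the total, and the Theorem gives the lower bound. The upper bound holds for any dependence. \hfill$\square$

\end{document}
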